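\documentclass[a4paper,11pt]{amsart}

\usepackage{amsthm, amssymb, amsmath, mathrsfs, bbm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}

\title[Self-avoiding walks on percolation clusters]{A non-averaging phase for self-avoiding walks on supercritical percolation clusters in every dimension}
\author{Claude}
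\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count self-avoiding walks on the infinite cluster of Bernoulli bond percolation on $\Z^d$. Lacoin proved that their number grows at a strictly smaller exponential rate than its mean if $d=2$, and also if $d$ is very large and $p$ is close to $p_c$. He conjectured that such a \textit{non-averaging phase} exists in every dimension. We prove this conjecture, and show that a vertex-transitive graph with $p_c<1$ has a non-averaging phase if and only if it is not a tree. Near $p_c$ we also prove \textit{localization}: two independent walks on the same cluster share, on average, a positive fraction of their edges.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the uniform self-avoiding walk on an infinite cluster of Bernoulli bond percolation, slightly above the percolation threshold $p_c$. The main example is $\Z^d$ with $d\geq 3$, but the results hold on vertex-transitive graphs. \medskip

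The model goes back to Chakrabarti and Kert\'esz~\cite{CK}. Whether dilution changes the behavior of the walk was debated in the physics literature. According to~\cite{Harris} it does not, whereas Le Doussal and Machta~\cite{LDM} predicted a localized phase. The mathematical study was begun by Lacoin~\cite{Lac2d,LacHD}. He compared the growth rate of the number of open walks on a fixed cluster, the \textit{quenched connective constant}, with the growth rate of its mean, the \textit{annealed} one. On $\Z^d$ there is a second threshold $p_c^{(2)}\in[p_c,1]$, below which the quenched constant is strictly smaller and above which the two agree. Lacoin proved that $p_c^{(2)}=1$ for $d=2$~\cite{Lac2d}, and that $p_c^{(2)}>p_c$ when $d$ exceeds an unspecified constant~\cite{LacHD}. He conjectured that
\begin{equation}
\label{eq:Conjecture}
p_c^{(2)}>p_c \qquad \text{in every dimension,}
\end{equation}
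see~\cite[Section 1.2]{LacHD}. The introduction of that paper also points out that the expected link between the two growth rates and localization of the trajectories has no rigorous basis. \medskip

For directed polymers on percolation clusters, two critical points were recently separated by Cottini and Nitzschner~\cite{CN}. Their argument rests on \textit{good blocks}, that is, pieces of the cluster in which every edge is open. They show that these blocks are plentiful, and use a moment inequality to turn their presence into an estimate on the exponential scale. We likewise use the abundance of good blocks to bound the number of self-avoiding walks from below. Such blocks also appear in our proof of~\eqref{eq:Conjecture} and of localization near $p_c$. \medskip

To state the results, let $G=(V,E)$ be an infinite, connected, locally finite, vertex-transitive simple graph with a root $o$. Let $\Q_p$ be Bernoulli bond percolation on $G$, with expectation $\E_p$ and configurations $\omega\in\{0,1\}^E$, and let $\cC_x$ be the open cluster of $x$. For $p>p_c$ we set
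\begin{equation}
\theta(p)=\Q_p[|\cC_o|=\infty],\qquad \widehat{\Q}_p=\Q_p[\,\cdot \mid |\cC_o|=\infty].
\end{equation}
Let $\cS_n$ be the set of $n$-step self-avoiding walks from $o$, and let $\mu=\lim_n|\cS_n|^{1/n}$ be the connective constant of $G$. The number of open walks is
\begin{equation}
Z_n(\omega)=\sum_{S\in\cS_n}\one_{\{S\text{ is open}\}},\qquad\text{so that}\qquad \lim_{n\to\infty}\E_p[Z_n]^{1/n}=p\mu .
\end{equation}
On $\Z^d$, the quantity $\limsup_n Z_n^{1/n}$ is $\widehat{\Q}_p$-a.s.\ equal to a constant $\mu(p)\leq p\mu$, and the ratio $\mu(p)/(p\mu)$ is non-decreasing in $p$, see~\cite[Proposition 1.1]{LacHD}. The threshold $p_c^{(2)}$ is the infimum of those $p$ for which this ratio equals one.

\begin{theorem}
\label{thm:Main}
Assume that $p_c<1$ and that $G$ is not a tree. There exist $p_1\in(p_c,1)$ and $c>0$ such that for every $p\in(p_c,p_1]$, $\widehat{\Q}_p$-a.s.:
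\begin{enumerate}
\item[(i)] the quenched growth rate is strictly below the annealed one,
\begin{equation}
\label{eq:Upper}
\limsup_{n\to\infty}Z_n^{1/n}\leq e^{-c}\,p\mu;
\end{equation}
\item[(ii)] the quenched growth rate is bounded away from one,
\begin{equation}
\label{eq:Lower}
\liminf_{n\to\infty}Z_n^{1/n}\geq e^{c}.
\end{equation}
\end{enumerate}
\end{theorem}

In particular, on $\Z^d$ with any $d\geq2$, conjecture~\eqref{eq:Conjecture} holds and
\begin{equation}
1<\lim_{p\downarrow p_c}\mu(p)<p_c\,\mu .
\end{equation}
Trees have to be excluded. On a regular tree of degree at least three, $Z_n$ is a branching process with bounded offspring. Hence $Z_n^{1/n}\to p\mu$ on survival for every $p>p_c=1/\mu$, and both parts of the theorem fail. \medskip

The closest earlier result is that of~\cite{LacHD}. There, open squares along a size-biased walk give a lower bound on $p_c^{(2)}$ to third order in $1/d$, which is compared with the expansion of $p_c$ from~\cite{HS}. Such a comparison is only available as $d\to\infty$. To our knowledge, the strict inequality $\mu(p)<p\mu$ was not known for any $p$ in any specified dimension $d\geq3$. Our proof uses no numerical information on $p_c$ or $\mu$. We refer to~\cite{LacOP} for a related high-dimensional result on oriented percolation, and to~\cite{CS} for walks among random conductances. \medskip

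Our second result describes the trajectories. On $\{Z_n\geq1\}$, let $P_{n,\omega}$ be the uniform law on the open walks in $\cS_n$. The \textit{replica overlap}
\begin{equation}
\label{eq:Overlap}
R_n(\omega)=\frac1n\sum_{e\in E}P_{n,\omega}[e\in S]^2\in[0,1]
\end{equation}
is the expected fraction of edges shared by two independent samples from $P_{n,\omega}$.

\begin{theorem}
\label{thm:Overlap}
In the setting of Theorem~\ref{thm:Main}, there is $c>0$ such that for every $p\in(p_c,p_1]$,
\begin{equation}
\liminf_{n\to\infty}\,\E_p\big[R_n \,\big|\, |\cC_o|=\infty\big]\geq c .
\end{equation}
\end{theorem}

This establishes, near $p_c$, localization in the sense of a macroscopic overlap. It appears to be new in all dimensions, including those treated in~\cite{Lac2d,LacHD}. \medskip

Let us sketch the proofs. Whereas the blocks in~\cite{CN} have logarithmic volume, we use blocks of bounded size, namely short cycles, which the walk meets at a positive density. Closing one edge of a good block changes the number of open walks, but changes no cluster. We can thus average over this edge without affecting connectivity, and the averaging increases the square-root moment of the normalized partition function. The gain is large enough to pay for lowering $p$ by a fixed amount on the block. After doing this on all blocks, the moment is bounded by the probability of a large cluster in a \textit{subcritical} model, which gives part (i). For part (ii) we show that every long open walk crosses linearly many good blocks, each of which offers a detour. Finally, the moment bound holds for arbitrary weights on $\cS_n$. Applied to the averaged quenched law of the walk, together with an entropy inequality, it yields Theorem~\ref{thm:Overlap}. \medskip

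Several other ideas are borrowed. The role of open squares was identified in~\cite{LacHD}. The comparison of pivotal edges in Section~\ref{s.Blocks} is the method of Aizenman and Grimmett~\cite{AG}. Replacing the disorder one coordinate at a time is in the spirit of the comparison arguments in~\cite{vdBK,PW}. The count of detours resembles Kesten's pattern argument~\cite{Kesten}. \medskip

Section~\ref{s.Notation} fixes the blocks and lists the known results we use. Section~\ref{s.Blocks} contains the percolation estimates. The two parts of Theorem~\ref{thm:Main} are proved in Sections~\ref{s.Upper} and~\ref{s.Lower}, and Theorem~\ref{thm:Overlap} in Section~\ref{s.Overlap}. All constants depend on $G$ only. Numbered constants keep their value once they are defined.

\section{Notation and useful results}
\label{s.Notation}

From now on $G$ satisfies the assumptions of Theorem~\ref{thm:Main}. Its degree is denoted by $\Delta$. Since $1/\Delta\leq p_c<1$, the number
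\begin{equation}
a=\tfrac12\min\{p_c,1-p_c\}
\end{equation}
is positive, and $[p_c-a,p_c+a]\subseteq[a,1-a]$. We identify walks and cycles with their edge sets when convenient. We write $\omega^{e,1}$ and $\omega^{e,0}$ for the configuration $\omega$ with the edge $e$ set to be open and closed, respectively. The edge $e$ is \textit{pivotal} for an increasing event if $\omega^{e,1}$ belongs to the event and $\omega^{e,0}$ does not. \medskip

A \textit{bridge} is an edge that lies on no cycle. The automorphism group of $G$ has finitely many orbits of edges. Hence there is $L\geq3$ such that every edge which is not a bridge lies on a cycle of length at most $L$. We fix a maximal family of pairwise edge-disjoint cycles of length at most $L$, and call its members \textit{blocks}. A block is \textit{good} if all its edges are open. Let $F$ be the set of edges that belong to blocks.

For every edge $e\notin F$ that is not a bridge, we fix a cycle $\Gamma_e\ni e$ of length at most $L$. By maximality, $\Gamma_e$ contains an edge $f(e)\in F$. Since $e$ and $f(e)$ are within distance $L$, the map $e\mapsto f(e)$ is at most $M$-to-one, for some $M\geq1$.

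We let $\Q_{q,p}$, with expectation $\E_{q,p}$, denote independent percolation with parameter $q$ on $F$ and parameter $p$ on $E\setminus F$. The amount by which we lower the parameter on blocks is
\begin{equation}
\label{eq:Epsilon}
\varepsilon=\frac{a^{5L}}{32L^3}.
\end{equation}

We need four standard facts. The first is sharpness of the percolation transition on transitive graphs~\cite{AB,DCT}:
\begin{equation}
\label{eq:Sharpness}
\E_p[|\cC_o|]<\infty\qquad\text{for all }p<p_c .
\end{equation}

For the next two, let $\Q$ be independent percolation with arbitrary edge parameters $(p_e)_{e\in E}$. If $\chi=\sup_x\E[|\cC_x|]$ is finite, the tree-graph inequality of Aizenman and Newman~\cite{AN} gives $\E[|\cC_o|^k]\leq(2k-3)!!\,\chi^{2k-1}$ for $k\geq1$. The right-hand side is at most $k!(2\chi^2)^k$. Summing the exponential series gives
\begin{equation}
\label{eq:TreeGraph}
\Q[|\cC_o|>n]\leq 2\exp\Big(-\frac{n}{4\chi^2}\Big).
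\end{equation}
Next, let $\mathcal{E}_{n,k}$ be the increasing event that some walk in $\cS_n$ has at most $k$ closed edges. If $\Q'$ has parameters $p_e+\eta\leq1$, with $\eta>0$, then
\begin{equation}
\label{eq:Sprinkling}
\Q[\mathcal{E}_{n,k}]\leq\eta^{-k}\,\Q'[|\cC_o|>n].
\end{equation}
This is the sprinkling inequality of~\cite{ACCFR}. It holds because, in the monotone coupling, the closed edges become open independently, each with probability at least $\eta$.

Finally, let $h$ be a positive function of finitely many independent coordinates, and set $\Ent(h)=\E[h\log h]-\E[h]\log\E[h]$. A subscript $e$ indicates that only the coordinate $e$ is integrated. Then
\begin{equation}
\label{eq:Entropy}
\Ent(h)\leq\sum_e\E\big[\Ent_e(h)\big]\leq\sum_e\E\bigg[\frac{\Var_e(h)}{\E_e[h]}\bigg].
\end{equation}
The first inequality is the subadditivity of entropy, see~\cite[Chapter 4]{BLM}. The second follows from $\log t\leq t-1$.

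\section{Good blocks in the percolation cluster}
\label{s.Blocks}

We first show that slightly supercritical percolation becomes subcritical when the parameter is lowered on the blocks. We then deduce that long open walks cannot avoid good blocks.

\begin{proposition}
\label{prop:Subcritical}
There exist $p_*\in(p_c,p_c+a]$ and $c_1>0$ such that for all $p\in[p_c,p_*]$ and $n\geq1$,
\begin{equation}
\label{eq:Subcritical}
\Q_{p-\varepsilon,p}[|\cC_o|>n]\leq2e^{-c_1n}.
\end{equation}
\end{proposition}

The proof uses two lemmas. Set $K=a^{-\Delta L}$.

\begin{lemma}
\label{lem:Pivotal}
Let $\Q$ be independent percolation with all parameters in $[a,1-a]$. Let $x,y\in V$, and let $e\notin F$ be an edge that is not a bridge. Then
\begin{equation}
\Q[e\text{ is pivotal for }x\leftrightarrow y]\leq K\,\Q[f(e)\text{ is pivotal for }x\leftrightarrow y].
\end{equation}
\end{lemma}

\begin{proof}
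Let $H$ be the set of edges with an endpoint on $\Gamma_e$, so that $|H|\leq\Delta L$. Every configuration on $H$ has probability at least $1/K$. By conditioning on the edges outside $H$, it suffices to show that any $\omega$ in which $e$ is pivotal can be changed on $H$ so that $f(e)$ becomes pivotal.

Take a self-avoiding path from $x$ to $y$ that is open in $\omega^{e,1}$. It contains $e$, so its first vertex $u$ on $\Gamma_e$ differs from its last vertex $v$ on $\Gamma_e$. Its segments from $x$ to $u$ and from $v$ to $y$ are open in $\omega^{e,0}$. Define $\omega'$ by opening the arc of $\Gamma_e$ between $u$ and $v$ that contains $f(e)$, keeping these two segments open, and closing all other edges of $H$. Then $x\leftrightarrow y$ in $\omega'$.

Now close $f(e)$. The rest of the arc consists of two dead ends attached at $u$ and $v$, and neither $x$ nor $y$ is an interior vertex of the arc. An open self-avoiding path from $x$ to $y$ can therefore use no edge of the arc. It would thus be open in $\omega^{e,0}$, which is impossible. Hence $f(e)$ is pivotal in $\omega'$.
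\end{proof}

Let $\chi(r,p)$ be the expected size of $\cC_o$ when bridges are open with probability $p$ and all other edges with probability $r$. By transitivity, it does not depend on the choice of $o$.

\begin{lemma}
\label{lem:Bridges}
For every $r\in(0,p_c)$ there is $p>p_c$ with $\chi(r,p)<\infty$.
\end{lemma}

\begin{proof}
Every vertex is incident to the same number $b$ of bridges. If $b=0$, the claim is~\eqref{eq:Sharpness}. Assume $b\geq1$, and set $\chi_0(r)=\chi(r,0)$. This function is finite on $(0,p_c)$ by~\eqref{eq:Sharpness}. It is strictly increasing there, because $G$ is not a tree and so $o$ lies on a cycle.

Each open bridge leads to a new component of the graph without bridges. In that component, the cluster of the entry vertex has mean size $\chi_0(r)$, and on average it is incident to $b\chi_0(r)-1$ further bridges. Summing over generations, we obtain for $r<p_c$ that
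\begin{equation}
\label{eq:Branching}
\chi(r,p)<\infty\quad\text{if and only if}\quad p\,(b\chi_0(r)-1)<1 .
\end{equation}
Fix $r'\in(r,p_c)$. For $p\in(r',p_c)$ we have $\chi(r',p)\leq\chi(p,p)<\infty$. Letting $p\uparrow p_c$ in~\eqref{eq:Branching} gives $p_c(b\chi_0(r')-1)\leq1$, and hence $p_c(b\chi_0(r)-1)<1$. The last inequality remains true when $p_c$ is replaced by a slightly larger $p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Subcritical}]
Let $\delta=\varepsilon/(1+KM)$ and $r=p_c-\delta/2$. By Lemma~\ref{lem:Bridges} we can choose $p_*\in(p_c,p_c+\delta/2]$ with $\chi(r,p_*)<\infty$. Note that $p_*-\delta\leq r$. All parameters used below lie in $[p_*-\varepsilon,p_*]\subseteq[a,1-a]$.

Enumerate as $e_1,e_2,\dots$ the edges outside $F$ that are not bridges. Fix $x,y\in V$ and $k\geq1$. Start from the model with parameter $p_*-\varepsilon$ on $F$, parameter $p_*$ on the bridges and on $e_1,\dots,e_k$, and parameter $p_*-\delta$ on the remaining edges. For $i=1,\dots,k$ in turn, lower the parameter of $e_i$ by $\delta$ and simultaneously raise that of $f(e_i)$ by $K\delta$, both linearly.

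The probability of $x\leftrightarrow y$ is affine in each edge parameter, and its slope is the probability that the edge is pivotal. By Lemma~\ref{lem:Pivotal}, it does not decrease during these operations. At the end, each edge of $F$ has parameter at most $p_*-\varepsilon+KM\delta=p_*-\delta$. Thus all edges other than bridges have parameter at most $r$.

As $k\to\infty$, the connection probability in the starting model increases to $\Q_{p_*-\varepsilon,p_*}[x\leftrightarrow y]$. Summing over $y$, we get
\begin{equation}
\sup_{x\in V}\E_{p_*-\varepsilon,p_*}[|\cC_x|]\leq\chi(r,p_*)<\infty .
\end{equation}
Now~\eqref{eq:TreeGraph} gives~\eqref{eq:Subcritical} for $p=p_*$, and the case $p\leq p_*$ follows by monotonicity.
\end{proof}

For the rest of the article we set
\begin{equation}
p_1=\frac{p_c+p_*}{2},\qquad \eta=p_*-p_1,\qquad c_2=\frac{c_1}{2\log(1/\eta)} .
\end{equation}

\begin{lemma}
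\label{lem:ManyBlocks}
Let $p\in(p_c,p_1]$. Then $\Q_p$-a.s., for all large $n$, every open walk in $\cS_n$ has more than $c_2n$ edges in good blocks.
\end{lemma}

\begin{proof}
Let $\omega^-$ be obtained from $\omega$ by closing all edges of all good blocks. We claim that its law under $\Q_p$ is stochastically dominated by $\Q_{p-\varepsilon,p}$. By independence it suffices to check this on a single block $\Gamma$. A non-trivial increasing event $I\subseteq\{0,1\}^\Gamma$ contains the fully open configuration and does not contain the fully closed one. Therefore
\begin{equation}
\Q_p[\omega^-\in I]=\Q_p[I]-p^{|\Gamma|}\leq\Q_{p-\varepsilon}[I]+L\varepsilon-a^L\leq\Q_{p-\varepsilon}[I],
\end{equation}
which proves the claim.

Let $k=\lfloor c_2n\rfloor$. If some open walk in $\cS_n$ has at most $k$ edges in good blocks, then $\omega^-\in\mathcal{E}_{n,k}$. By the domination, \eqref{eq:Sprinkling} and~\eqref{eq:Subcritical}, this has probability at most
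\begin{equation}
\eta^{-k}\,\Q_{p+\eta-\varepsilon,\,p+\eta}[|\cC_o|>n]\leq2e^{-c_1n/2}.
\end{equation}
The Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main}, Part (i): $p_c<p_c^{(2)}$}
\label{s.Upper}

For a probability measure $\nu$ on $\cS_n$, define the normalized partition function
\begin{equation}
W_n^\nu=\sum_{S\in\cS_n}\nu(S)\,p^{-n}\,\one_{\{S\text{ is open}\}} .
\end{equation}
If $\nu$ is uniform, then $W_n^\nu=Z_n/\E_p[Z_n]$. The following bound is the main estimate of the article. Its uniformity in $\nu$ will be needed in Section~\ref{s.Overlap}.

\begin{proposition}
\label{prop:Moment}
For $p\in(p_c,p_1]$, $n\geq1$ and every probability measure $\nu$ on $\cS_n$,
\begin{equation}
\label{eq:Moment}
\E_p\Big[\sqrt{W_n^\nu}\Big]^2\leq\Q_{p-\varepsilon,p}[|\cC_o|>n]\leq2e^{-c_1n}.
\end{equation}
\end{proposition}

We begin with a single block $\Gamma$. For a finite edge set $A$ and $q\in(0,1)$, let
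\begin{equation}
m_A^q=q^{-|A|}\one_{\{A\text{ is open}\}},
\end{equation}
which has mean one under $\Q_q$. Let $D$ be the event that at most one edge of $\Gamma$ is closed. On $D$, all vertices of $\Gamma$ belong to the same cluster. For $A\subseteq\Gamma$, define
\begin{equation}
\label{eq:Averaged}
\widetilde m_A^q=m_A^q\,\one_{D^c}+\E_q[m_A^q\mid D]\,\one_D .
\end{equation}
This function also has mean one under $\Q_q$, and it does not distinguish a good block from a block with one closed edge.

\begin{lemma}
\label{lem:OneBlock}
Let $p\in(p_c,p_1]$ and $q=p-\varepsilon$. For all non-negative numbers $(w_A)_{A\subseteq\Gamma}$,
\begin{equation}
\label{eq:OneBlock}
\E_p\bigg[\Big(\sum_{A\subseteq\Gamma}w_A\,m_A^p\Big)^{1/2}\bigg]\leq\E_q\bigg[\Big(\sum_{A\subseteq\Gamma}w_A\,\widetilde m_A^q\Big)^{1/2}\bigg].
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity we may assume $\sum_Aw_A=1$. Set $\alpha=1-w_\varnothing$. For $r\in[q,p]$, let
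\begin{equation}
g_r=\sum_Aw_A\,m_A^r,\qquad \Phi(r)=\E_r[\sqrt{g_r}].
\end{equation}
Note that $1-\alpha\leq g_r\leq a^{-L}$. We show that the loss from lowering the parameter and the gain from averaging are both of order $\alpha^2$. \medskip

\textit{Step 1: the loss.} Give each edge $e\in\Gamma$ its own parameter $r_e$, both in the measure and in the factors $m_A^r$. Then $g_r=U+U'\omega_e/r_e$, where $U,U'\geq0$ depend neither on $\omega_e$ nor on $r_e$. Put $s=(U+U'/r_e)^{1/2}$ and $t=U^{1/2}$. The average of $\sqrt{g_r}$ over $\omega_e$ is $r_es+(1-r_e)t$. Its derivative in $r_e$ is
\begin{equation}
s-t-\frac{s^2-t^2}{2s}=\frac{(s-t)^2}{2s},
\end{equation}
which is read as $0$ if $s=0$. We have $0\leq s^2-t^2\leq\alpha a^{-L}$ and $1-\alpha\leq s^2\leq a^{-L}$.

If $\alpha\leq1/2$, the derivative is at most $(s^2-t^2)^2/(2s^3)\leq2\alpha^2a^{-2L}$. If $\alpha>1/2$, it is at most $s/2\leq2\alpha^2a^{-2L}$. Summing over $e$ and integrating from $q$ to $p$, we find
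\begin{equation}
\label{eq:Loss}
\Phi(p)-\Phi(q)\leq2L\,a^{-2L}\,\varepsilon\,\alpha^2 .
\end{equation}

\textit{Step 2: the gain.} Let $\widetilde g=\sum_Aw_A\widetilde m_A^q$. It equals $g_q$ on $D^c$, and it equals the constant $y=\E_q[g_q\mid D]\in(0,a^{-L}]$ on $D$. By Taylor's formula, for $x\in[0,a^{-L}]$,
\begin{equation}
\sqrt x\leq\sqrt y+\frac{x-y}{2\sqrt y}-\frac{a^{3L/2}}{8}(x-y)^2 .
\end{equation}
Taking $x=g_q$ and integrating over $D$ gives
\begin{equation}
\label{eq:Jensen}
\E_q\big[\sqrt{\widetilde g}\,\big]-\Phi(q)\geq\frac{a^{3L/2}}{8}\,\E_q\big[(g_q-y)^2\one_D\big].
\end{equation}

Some edge $e\in\Gamma$ satisfies $\sum_{A\ni e}w_A\geq\alpha/L$. Compare the configuration in which $\Gamma$ is good with the one in which $e$ is the only closed edge of $\Gamma$. Both belong to $D$, and both have probability at least $a^L$. The corresponding values of $g_q$ differ by $\sum_{A\ni e}w_Aq^{-|A|}\geq\alpha/L$. The expectation on the right-hand side of~\eqref{eq:Jensen} is therefore at least $a^L\alpha^2/(2L^2)$, so that
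\begin{equation}
\label{eq:Gain}
\E_q\big[\sqrt{\widetilde g}\,\big]-\Phi(q)\geq\frac{a^{5L/2}}{16L^2}\,\alpha^2 .
\end{equation}
By the choice~\eqref{eq:Epsilon} of $\varepsilon$, this is at least the right-hand side of~\eqref{eq:Loss}. Hence $\Phi(p)\leq\E_q[\sqrt{\widetilde g}\,]$, which is~\eqref{eq:OneBlock}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Moment}]
Let $q=p-\varepsilon$, and let $\Gamma_1,\dots,\Gamma_N$ be the blocks that share an edge with some walk in $\cS_n$. For $0\leq j\leq N$, let $\E^{(j)}$ be the expectation for independent percolation with parameter $q$ on $\Gamma_1\cup\dots\cup\Gamma_j$ and parameter $p$ elsewhere. Set
\begin{equation}
W^{(j)}=\sum_{S\in\cS_n}\nu(S)\;m^p_{S\setminus(\Gamma_1\cup\dots\cup\Gamma_j)}\prod_{i=1}^j\widetilde m^q_{S\cap\Gamma_i},
\end{equation}
where the $i$-th factor is defined by~\eqref{eq:Averaged} for the block $\Gamma_i$. Then $W^{(0)}=W_n^\nu$.

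The configuration outside $\Gamma_j$ has the same law under $\E^{(j-1)}$ and $\E^{(j)}$. Once it is fixed, we can write
\begin{equation}
W^{(j-1)}=\sum_{A\subseteq\Gamma_j}w_A\,m_A^p,\qquad W^{(j)}=\sum_{A\subseteq\Gamma_j}w_A\,\widetilde m_A^q,
\end{equation}
with the same non-negative coefficients $w_A$, because the blocks are edge-disjoint. We apply Lemma~\ref{lem:OneBlock} for $j=1,\dots,N$. The law of $W^{(N)}$ is the same under $\E^{(N)}$ and $\E_{q,p}$, so we obtain
\begin{equation}
\E_p\Big[\sqrt{W_n^\nu}\Big]\leq\E_{q,p}\Big[\sqrt{W^{(N)}}\Big]\leq\Q_{q,p}\big[W^{(N)}>0\big]^{1/2}.
\end{equation}
The last step uses the Cauchy--Schwarz inequality and $\E_{q,p}[W^{(N)}]=1$.

If $W^{(N)}>0$, there is a walk $S\in\cS_n$ each of whose edges is open or lies in a block with at most one closed edge. In either case the endpoints of that edge are in the same cluster. Hence all $n+1$ vertices of $S$ belong to $\cC_o$. This proves the first inequality in~\eqref{eq:Moment}, and the second is Proposition~\ref{prop:Subcritical}.
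\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}, part (i)]
Take $\nu$ uniform. Markov's inequality and~\eqref{eq:Moment} give
\begin{equation}
\Q_p\big[Z_n\geq e^{-c_1n/2}\,p^n|\cS_n|\big]\leq e^{c_1n/4}\,\E_p\Big[\sqrt{W_n^\nu}\Big]\leq\sqrt2\,e^{-c_1n/4}.
\end{equation}
By the Borel--Cantelli lemma, \eqref{eq:Upper} holds for any $c\leq c_1/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Main}, Part (ii): Exponentially many walks}
\label{s.Lower}

We use the good blocks provided by Lemma~\ref{lem:ManyBlocks} to modify a shortest open path in exponentially many ways. Let $d_\omega$ be the graph distance in $\cC_o$.

\begin{proof}[Proof of Theorem~\ref{thm:Main}, part (ii)]
Suppose that $\cC_o$ is infinite and that the conclusion of Lemma~\ref{lem:ManyBlocks} holds. Let $n$ be large and $\ell=\lfloor n/3\rfloor$. Choose an open walk $\gamma=(\gamma_0,\dots,\gamma_n)$ with $d_\omega(o,\gamma_j)=j$ for all $j$.

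For more than $c_2\ell$ indices $i\leq\ell$, the edge $\{\gamma_{i-1},\gamma_i\}$ lies in a good block $\Gamma_i$. Among these indices we select a set $J$ whose elements differ pairwise by more than $2L$, with
\begin{equation}
\frac{c_2\ell}{2L+1}\leq|J|\leq\frac{\ell}{2L}+1 .
\end{equation}
Every vertex $x$ of $\Gamma_i$ satisfies $|d_\omega(o,x)-i|\leq L$. The blocks $\Gamma_i$, $i\in J$, are therefore vertex-disjoint.

Fix $i\in J$. The cycle $\Gamma_i$ has at least two vertices on $\gamma$, and it has an edge that is not in $\gamma$. Extend this edge along $\Gamma_i$ in both directions until vertices of $\gamma$ are reached. This gives an open arc of length at most $L$, with no edge and no interior vertex on $\gamma$. Its endpoints are $\gamma_s$ and $\gamma_t$ for some $i-L\leq s<t\leq i+L$. Since $\gamma$ is a shortest path, the arc has length at least $t-s$.

For any subset of $J$, replace the corresponding segments of $\gamma$ by their arcs. The segments are disjoint, and so are the arcs. The result is thus an open self-avoiding walk with at least $n$ steps. Each choice between a segment and its arc is made within the first $\ell+L+L|J|<n$ steps. Different subsets of $J$ therefore give different walks, even after truncation to $n$ steps. Hence $Z_n\geq2^{|J|}$, and~\eqref{eq:Lower} holds for any $c\leq c_2\log2/(6L+3)$.
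\end{proof}

\section{A bound on the overlap}
\label{s.Overlap}

This section proves Theorem~\ref{thm:Overlap}. The idea is that, if the overlap is small, revealing a walk sampled from $P_{n,\omega}$ gives little information about $\omega$ beyond the fact that this walk is open. The next lemma makes this precise. Let $\mathcal{A}_n=\{Z_n\geq1\}$.

\begin{lemma}
\label{lem:Entropy}
Let $p\in(0,1)$ and $n\geq1$, and let $\nu(S)=\E_p[P_{n,\omega}[S]\mid\mathcal{A}_n]$ for $S\in\cS_n$. Then
\begin{equation}
\label{eq:EntropyOverlap}
\E_p[\,nR_n\mid\mathcal{A}_n]\geq\log\Q_p[\mathcal{A}_n]-2\log\E_p\Big[\sqrt{W_n^\nu}\Big].
\end{equation}
\end{lemma}

\begin{proof}
All quantities depend on finitely many edges. Write $\rho=\Q_p[\mathcal{A}_n]$. Set $\pi_e(\omega)=P_{n,\omega}[e\in S]$ on $\mathcal{A}_n$, and $\pi_e=0$ otherwise.

For $S\in\cS_n$, let $\E^S$ and $\Ent^S$ refer to the product measure $\Q_p[\,\cdot\mid S\text{ is open}]$. Under this measure $Z_n\geq1$, and the definition of $\nu$ reads
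\begin{equation}
\label{eq:Nu}
\E^S[1/Z_n]=\rho\,p^{-n}\,\nu(S).
\end{equation}
We bound the quantity
\begin{equation}
\mathcal{H}=\frac{p^n}{\rho}\sum_{S\in\cS_n}\Ent^S(1/Z_n)
\end{equation}
from below and from above. \medskip

\textit{Step 1: lower bound.} By~\eqref{eq:Nu} and Jensen's inequality for the uniform law on open walks,
\begin{equation}
\begin{split}
\mathcal{H}&=-\E_p\bigg[\frac1{Z_n}\sum_{S\text{ open}}\log\big(Z_n\,\rho\,p^{-n}\nu(S)\big)\,\bigg|\,\mathcal{A}_n\bigg]\\
&\geq-\E_p\big[\log(\rho\,W_n^\nu)\,\big|\,\mathcal{A}_n\big].
\end{split}
\end{equation}
We apply Jensen's inequality once more, and use that $W_n^\nu$ vanishes outside $\mathcal{A}_n$. This gives
\begin{equation}
\label{eq:HLower}
\mathcal{H}\geq-\log\rho-2\log\E_p\Big[\sqrt{W_n^\nu}\,\Big|\,\mathcal{A}_n\Big]=\log\rho-2\log\E_p\Big[\sqrt{W_n^\nu}\Big].
\end{equation}

\textit{Step 2: upper bound.} Let $S$ be open in $\omega$, and let $e\notin S$. Write $h=1/Z_n$, $h_0=h(\omega^{e,0})$ and $h_1=h(\omega^{e,1})$. The open walks of $\omega^{e,0}$ are exactly those of $\omega^{e,1}$ that avoid $e$, so $h_1=(1-\pi_e(\omega^{e,1}))h_0$. Since $\E_e[h]\geq(1-p)h_0$, we get
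\begin{equation}
\frac{\Var_e(h)}{\E_e[h]}\leq\frac{p(1-p)(h_0-h_1)^2}{(1-p)h_0}=\frac{p\,\pi_e(\omega^{e,1})^2}{Z_n(\omega^{e,0})}.
\end{equation}
We insert this in~\eqref{eq:Entropy} and sum over $S$. The number of open walks that avoid $e$ is $Z_n(\omega^{e,0})$, which cancels the denominator. Therefore
\begin{equation}
\label{eq:HUpper}
\mathcal{H}\leq\frac1\rho\sum_{e\in E}\E_p\big[p\,\pi_e(\omega^{e,1})^2\big]=\frac1\rho\sum_{e\in E}\E_p\big[\pi_e^2\big]=\E_p[\,nR_n\mid\mathcal{A}_n].
\end{equation}
The first equality holds because $\pi_e=0$ when $e$ is closed. Together, \eqref{eq:HLower} and~\eqref{eq:HUpper} prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Overlap}]
Let $p\in(p_c,p_1]$. Proposition~\ref{prop:Moment} applies to the measure $\nu$ of Lemma~\ref{lem:Entropy}. Since $\Q_p[\mathcal{A}_n]\geq\theta(p)$, we obtain
\begin{equation}
\E_p[R_n\mid\mathcal{A}_n]\geq c_1-\frac1n\log\frac{2}{\theta(p)} .
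\end{equation}
The events $\mathcal{A}_n$ decrease to $\{|\cC_o|=\infty\}$, and $R_n\leq1$. Replacing the conditioning on $\mathcal{A}_n$ by conditioning on $\{|\cC_o|=\infty\}$ thus changes the left-hand side by $o(1)$. The theorem follows with $c=c_1$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(1)] Our results concern a neighborhood of $p_c$. They do not address the predictions of~\cite{LDM}, as formulated in~\cite{LacHD}, that $p_c^{(2)}=1$ for $d=3$ and $p_c^{(2)}<1$ for $d\geq4$. The interval $(p_c,p_1]$ is very short. For large $d$ it is much shorter than the interval of length of order $d^{-3}$ obtained in~\cite{LacHD}.
\item[(2)] The proof of Proposition~\ref{prop:Moment} uses only that each $S$ is a connected subgraph containing $o$ with more than $n$ vertices. With the normalization $p^{-|S|}$, where $|S|$ is the number of edges, it applies to any finite family of such subgraphs. The analogue of~\eqref{eq:Upper} therefore also holds for lattice trees with $n$ edges.
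\item[(3)] Theorem~\ref{thm:Overlap} is a statement in the mean. It implies that $R_n$ stays bounded away from zero with probability bounded away from zero. We do not prove that this probability is close to one. For results of that type in Gaussian environments, see~\cite{BC}.
\end{enumerate}
\end{remark}

\end{document}
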